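# The Query Complexity of the Spectrum of a Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many queries does it take to learn every eigenvalue of a graph? We ask for all adjacency eigenvalues of an $n$-vertex graph, with signs and multiplicities, each within $\epsilon\lambda$, where $\lambda$ is the spectral radius. We determine the cost in the three standard access models, up to factors polynomial in $\log n$ and $1/\epsilon$. With degree and neighbour queries it is $n/\sqrt\lambda$, with pair queries it is $n^2/\lambda^2$, and with all queries together it is the smaller of the two. The algorithms need no assumption on degrees, expansion or spectral gaps, and no knowledge of $\lambda$. The earlier methods known to us need about $n$ queries in the worst case whenever $\lambda\le\sqrt n$.

## 1 Introduction

Suppose a large graph can be inspected only through queries, and we want its spectrum. The eigenvalues lie in $[-\lambda,\lambda]$, so it is natural to ask for each of them within $\epsilon\lambda$. This guarantee is sensitive to a single outlying eigenvalue. On a $d$-regular graph, for example, it gives every eigenvalue of the random walk within $\epsilon$, including the second and the last. Can it be achieved without visiting most of the vertices?

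We show that it can, as soon as $\lambda$ exceeds a polynomial in $\log n$ and $1/\epsilon$. Our main algorithm makes $\tilde O(n/\sqrt\lambda)$ degree and neighbour queries for fixed $\epsilon$. It compresses the adjacency matrix to dimension about $n/\lambda$ and estimates the compressed matrix by counting collisions between short walks. The obstacle is irregularity. Degrees can be as large as $\lambda^2$, and walks that pile up around hubs make the counts too noisy. We handle this with Katz scores. The few vertices whose score exceeds about $\sqrt\lambda$ are kept explicitly, and collisions are counted only at the others. The scores also provide the weights that bound the noise in spectral norm.

A second algorithm uses only pair queries and makes $\tilde O(n^2/\lambda^2)$ of them. We prove that each algorithm is optimal in its own model. We then prove that an algorithm allowed to mix all the queries cannot beat the cheaper of the two. The two costs cross at $\lambda=n^{2/3}$. Our bounds are tight in $n$ and $\lambda$ up to logarithmic factors; we do not determine the optimal dependence on $\epsilon$.

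**Motivations and Related Work.** Bhattacharjee et al. [2] introduced the problem of approximating all eigenvalues of a symmetric matrix from few entries, and presented their result for sparse matrices as a first step towards a theory for such inputs. Swartworth and Woodruff [16] obtain error $\eta n$ for bounded entries with $\tilde O(\eta^{-4})$ queries. For error $\epsilon\lambda$ this is $\tilde O(n^4/\lambda^4)$ pair queries, which we improve quadratically.

Given the row norms, [16] also obtain error $\eta\|A\|_F$ with $\eta^{-4}\operatorname{polylog}(n/\eta)$ queries. Menand et al. [15] remove the dependence on $n$ and prove a nearly matching lower bound for entry queries. Since $\|A\|_F^2\le n\lambda$, these results give $\tilde O(n^2/\lambda^2)$ pair queries when the degrees are supplied, with a better dependence on $\epsilon$ than ours. Our pair-query algorithm does without the degrees.

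Entrywise sparsification in the style of Achlioptas and McSherry [1] reads about $n$ entries. The best bound previously available with all queries was thus about $\min\{n,n^2/\lambda^2\}$. We improve it polynomially for $n^{\Omega(1)}\le\lambda\le n^{2/3-\Omega(1)}$. At $\lambda=\sqrt n$, for instance, the cost drops from $n$ to $n^{3/4}$.

Cohen-Steiner et al. [8] and Braverman et al. [4] approximate the normalized spectrum in Wasserstein distance, which ignores any $o(n)$ eigenvalues. Hajłasz et al. [12] approximate a leading eigenvalue of a sparse matrix, given a sparse vector that overlaps its eigenvector.

Several of our tools have earlier sources. Collision counting goes back to Goldreich and Ron [11]. Chiplunkar et al. [6] and Gluch et al. [10] estimate Gram matrices of random-walk distributions to test and recover cluster structure; theirs is the technique closest to ours. Regularized column sampling is used by Cohen et al. [7], and sampled matrix products by Drineas et al. [9]. Borgs et al. [3] find the vertices of large PageRank by sampling, as we do for Katz scores. The lower bound for neighbour queries hides one decisive piece among many look-alikes, a standard device used for PageRank in [5]. The hidden-clique bound for pair queries appears in [2].

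**Organization of the Paper.** Section 2 fixes the notation, and Section 3 defines the models, the problem and our sampling primitive. Section 4 gives the algorithms and Section 5 the lower bounds. All proofs are in the Appendix.

## 2 Spectra and Katz Scores

Let $G$ be a simple undirected graph on $V=\{1,\dots,n\}$ with at least one edge. Let $d_v$ be the degree of $v$. The adjacency matrix $A$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, and $\lambda=\lambda_1=\|A\|\ge1$. Unmarked norms are Euclidean or spectral, and $M_u$ is row $u$ of a matrix $M$.

Inequalities between vectors are entrywise. We write $a\lesssim b$ if $a\le Kb$ for an absolute constant $K$, and $a\asymp b$ if also $b\lesssim a$. In a lemma, the constants in the conclusion may depend on those in the hypotheses. For $L\subseteq V$, $f_L$ is the restriction of a vector $f$ to $L$. Vectors and matrices indexed by a subset of $V$ are extended by zero when necessary.

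A *scale* is a number $\theta$ with $2\lambda\le\theta\le2n$. Given a scale, put $P=A/\theta$, so that $\|P\|\le1/2$. The *Katz scores* [13] and their normalized version are
$$x=\sum_{j\ge0}P^j\mathbf 1,\qquad \xi=x/\sqrt\theta .$$
Since $x=\mathbf 1+Px$ and $\|(I-P)^{-1}\|\le2$, we have
$$x\ge\mathbf 1+P\mathbf 1,\qquad Px\le x,\qquad \|x\|\le2\sqrt n,\qquad \|x\|_1\le2n. \tag{1}$$

We will compare spectra of matrices of different sizes. For symmetric $M$, let $\lambda_i^+(M)$ be the positive part of its $i$-th largest eigenvalue, or $0$ if $i$ exceeds the dimension. Define
$$\operatorname{dist}(M,M')=\max_{i\ge1,\ s=\pm1}\big|\lambda_i^+(sM)-\lambda_i^+(sM')\big| .$$
This quantity satisfies the triangle inequality and vanishes when the nonzero eigenvalues agree. For matrices of equal size, Weyl's inequality bounds it by $\|M-M'\|$. If $\operatorname{dist}(F,P)\le\eta$, then the numbers
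$$\hat\lambda_i=\theta\big(\lambda_i^+(F)-\lambda^+_{n+1-i}(-F)\big) \tag{2}$$
are nonincreasing and satisfy $|\hat\lambda_i-\lambda_i|\le2\eta\theta$.

## 3 Graph Access, Problem Definition, and Sampling

This section defines the access models (Subsection 3.1), the problem (Subsection 3.2), and the way our algorithms draw samples (Subsection 3.3).

### 3.1 Graph Access Models

An algorithm knows $n$ and may name any vertex. There are three types of query:

- $\mathit{deg}(v)$ returns $d_v$.
- $\mathit{nbr}(v,i)$ returns the $i$-th neighbour of $v$, in a fixed but arbitrary order.
- $\mathit{pair}(u,v)$ returns $A_{uv}$.

The *list model* allows the first two, the *matrix model* allows the third, and the *general model* [14] allows all three.

### 3.2 Estimation of the Spectrum

Given $\epsilon\in(0,1)$, the *spectrum problem* asks for $\hat\lambda_1\ge\dots\ge\hat\lambda_n$ with $|\hat\lambda_i-\lambda_i|\le\epsilon\lambda$ for every $i$. Only the nonzero estimates need to be listed. The cost of an algorithm is its number of queries.

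For the upper bounds we may assume that $n$ is large and that $1/n\le\epsilon\le\epsilon_0$, for a small absolute constant $\epsilon_0$. Indeed, for bounded $n$ or $\epsilon=O(1/n)$ our bounds allow reading the whole graph.

### 3.3 Poisson Sampling

For a vector $\mu\ge0$, let $\operatorname{Poi}(\mu)$ be a vector of independent Poisson variables with means $\mu_v$. We view it as a collection of *particles* placed on vertices. Drawing $\operatorname{Poi}(a\mathbf 1)$ takes no queries.

For an explicitly stored vector $f\ge0$, the routine $\operatorname{Spread}(f)$ draws, for each $v$ in the support of $f$, a $\operatorname{Poi}(f_vd_v/\theta)$ number of independent uniform neighbours of $v$. Its output has law $\operatorname{Poi}(Pf)$. By superposition we can therefore draw $\operatorname{Poi}(a(\mathbf 1+Pf))$ without computing $Pf$.

We only spread from vertices that already received a particle, and we store their degrees. The cost in the list model is thus at most twice the number of particles drawn.

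Put $\ell=100\ln n$. All our concentration bounds come from the following form of the matrix Bernstein inequality.

**Lemma 1.** *Let $N_k$ be finitely many independent Poisson variables with means $\mu_k$. Let $M_k$ be $d_1\times d_2$ matrices with $\|M_k\|\le\eta$, such that $\sum\mu_kM_kM_k^T$ and $\sum\mu_kM_k^TM_k$ have norm at most $v$. With probability at least $1-(d_1+d_2)n^{-100}$,*
$$\Big\|\sum_k(N_k-\mu_k)M_k\Big\|\le\sqrt{2v\ell}+\eta\ell .$$
*In particular, let $X=\sum N_kc_k$ have mean $s$ and scalar "jumps" $c_k\in[0,\eta]$. With probability at least $1-2n^{-100}$,*
$$|X-s|\le\beta s+2\eta\ell/\beta\qquad\text{for all }\beta\in(0,1]. \tag{3}$$

Note that (3) gives $1+X\asymp1+s$ whenever $\eta\ell\lesssim1$. We apply the lemma at most $n^{10}$ times, in dimensions at most $n^{10}$, each time conditioning on earlier samples. "With high probability" (w.h.p.) means that all these applications succeed, which fails with probability less than $n^{-10}$.

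## 4 Algorithms

This section first reduces the spectrum problem to estimating two small matrices (Subsection 4.1). In the list model we choose these matrices using Katz scores (Subsection 4.2) and estimate them by collisions (Subsection 4.3), which yields our main algorithm (Subsection 4.4). The same reduction then gives an algorithm for pair queries (Subsection 4.5). We describe the algorithms for a given scale $\theta$; the proofs of the theorems show how to find one.

### 4.1 Compressing the Spectrum

Partition $V$ into *light* vertices $L$ and *heavy* vertices $H$, and write
$$P=\begin{pmatrix}Q&B\\B^T&T\end{pmatrix},\qquad U=(Q\ \ B),$$
where $Q$ is indexed by $L$ and $T$ by $H$. We keep the heavy coordinates and replace the light ones by the columns of a matrix $C$ with rows indexed by $L$. Define
$$\Gamma=\begin{pmatrix}C^TC+\epsilon^2I&0\\0&I\end{pmatrix},\qquad \Lambda=\begin{pmatrix}C^TQC&C^TB\\B^TC&T\end{pmatrix}.$$
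If $C$ covers the significant directions of $U$, then estimates of these two matrices determine the spectrum. Formally:

**Lemma 2.** *Suppose that*
$$UU^T\preceq O(1)\cdot(CC^T+\epsilon^2I), \tag{4}$$
*and that $\hat\Gamma,\hat\Lambda$ are symmetric with $\|\hat\Gamma-\Gamma\|,\|\hat\Lambda-\Lambda\|\lesssim\epsilon^3$. Then $\hat\Gamma$ is positive definite, and $\operatorname{dist}(\hat\Gamma^{-1/2}\hat\Lambda\hat\Gamma^{-1/2},P)\lesssim\epsilon$.*

Condition (4) can be met by sampling columns of $U$. It tolerates constant factors, so the sampling rates need only be known roughly.

**Lemma 3.** *Let $\kappa\ge\ell/\epsilon^2$, and let $y>0$ satisfy $y_v\gtrsim\theta\|Ue_v\|^2$ for all $v\in V$. Draw $N\sim\operatorname{Poi}(\kappa y/\theta)$ and put $D=\operatorname{diag}(\theta N_v/(\kappa y_v))$. Then w.h.p. $\|UDU^T\|\lesssim1$ and $UU^T\preceq O(1)\cdot(UDU^T+\epsilon^2I)$.*

### 4.2 Heavy Vertices and Sources

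In the list model we use the parameters
$$\nu=\ell^3/\sqrt\theta,\qquad \kappa=\ell/\epsilon^2,\qquad R=\kappa\ell/\epsilon^6,\qquad h=\lceil\log_2n\rceil .$$
The next routine chooses $H$ and a collection $S$ of *sources*. Each index $j$ in the disjoint union $J=S\sqcup H$ receives a vertex $v_j$, a multiplier $\sigma_j$ and a weight $p_j$. The vectors $x^j$ and $y$ are never computed. They are only sampled from, as in Subsection 3.3.

> **Algorithm 1: Select$(\theta,\epsilon)$**
>
> 1. Let $x^0=\mathbf 1$. For $j=0,\dots,h-1$, draw $Z^j\sim\operatorname{Poi}(\nu x^j)$ and let $x^{j+1}=\mathbf 1+PZ^j/\nu$.
> 2. Draw independent $Z,Z'\sim\operatorname{Poi}(\nu x^h)$. Let $H=\{w:Z_w\ge\nu\sqrt\theta\}$ and $L=V\setminus H$. For $w\in H$ set $v_w=w$, $\sigma_w=1$ and $p_w=Z_w/(\nu\sqrt\theta)$.
> 3. Let $g=Z'_L/\nu$ and $y=\mathbf 1+Pg$. Draw $N\sim\operatorname{Poi}(\kappa y/\theta)$. Each particle $i$ of $N$ is a source, and $v_i$ is its vertex.
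> 4. For each source $i$ set
> $$\hat y_i=1+\frac{\langle g,\operatorname{Spread}(\ell\sqrt\theta\,e_{v_i})\rangle}{\ell\sqrt\theta},\qquad \sigma_i=\sqrt{\frac{\theta}{\kappa\hat y_i}},\qquad p_i=\sqrt{\frac{\hat y_i}{\kappa}} .$$

By construction $p_j^2\ge1/\kappa$ for all $j\in J$, and $p_w\ge1$ for $w\in H$.

Let $E$ be the $V\times J$ matrix whose column $j$ is $\sigma_je_{v_j}$, and put
$$Y=UE=(C\ \ B).$$
This defines $C$ as the source columns of $Y$.

**Lemma 4.** *W.h.p., Select draws $O((\ell^4+\kappa\ell)\,n/\sqrt\theta)$ particles, $|J|\lesssim\kappa n/\theta$, and:*

1. *$C$ satisfies (4);*
2. *$\xi_u\lesssim1$ for $u\in L$, and $p_w\asymp\xi_w$ for $w\in H$;*
3. *$PEp\lesssim\xi$ and $Y^T\xi_L\lesssim p$.*

### 4.3 Counting Collisions

It remains to estimate $Y^TY$, $Y^TQY$ and $T$. We replace each column by a sparse random copy, using more particles for columns of larger weight.

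**Definition 1.** *A rounding of a nonnegative matrix $M$, with columns indexed by $J$ or by $H$, is a matrix $\hat M$ with independent entries $\hat M_{uj}=\operatorname{Poi}(Rp_jM_{uj})/(Rp_j)$.*

If $F\ge0$ is stored explicitly, we can draw a rounding of $UF$. For each $j$ we call $\operatorname{Spread}(Rp_jFe_j)$, discard the particles in $H$, and divide by $Rp_j$. The inner product of two rounded columns is a weighted count of collisions.

**Definition 2.** *For a nonnegative square matrix $M$ indexed by $J$ or by $H$, let $[M]$ be the least $a$ such that $Mp\le ap$ and $M^Tp\le ap$.*

The Schur test gives $\|M\|\le[M]$. A rounding can be very far from the original matrix in spectral norm, but its products with suitable matrices are accurate:

**Lemma 5.** *Let $X,M$ be fixed nonnegative $L\times J$ matrices with $\|Xp\|_\infty\lesssim1$ and $[X^TM]\lesssim1$. A rounding $\hat M$ of $M$ satisfies w.h.p.*
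$$\|X^T\hat M-X^TM\|\lesssim\epsilon^3\qquad\text{and}\qquad[X^T\hat M]\lesssim1 .$$

The second conclusion lets us apply the lemma to one factor after another. The hypothesis on $Xp$ is the reason heavy vertices must be set aside.

### 4.4 ListSpectrum

> **Algorithm 2: ListSpectrum$(\theta,\epsilon)$**
>
> 1. Run Select$(\theta,\epsilon)$.
> 2. Draw independent roundings $Y_0,Y_1$ of $Y$, and then a rounding $Y_2$ of $QY_1$.
> 3. Order $H$ by nondecreasing $p_w$, and let $T_<$ be the strictly upper triangular part of $T$. Draw a rounding $\hat T_<$ by keeping, from $\operatorname{Spread}(Rp_je_j)$, the particles on heavy vertices that precede $j$.
> 4. Estimate $Y^TY$ and $Y^TQY$ by the symmetric parts of $Y_0^TY_1$ and $Y_0^TY_2$. Estimate $T$ by $\hat T_<+\hat T_<^T$. Assemble $\hat\Gamma$ and $\hat\Lambda$ from the blocks of these estimates.
> 5. Return (2) for $F=\hat\Gamma^{-1/2}\hat\Lambda\hat\Gamma^{-1/2}$.

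Running ListSpectrum on decreasing scales gives our main result.

**Theorem 1.** *In the list model there is an algorithm that, given only $n$ and $\epsilon$, with probability at least $1-1/n$ solves the spectrum problem using*
$$O\Big(\big(\log^4n+\epsilon^{-8}\log^2n\big)\frac{n}{\sqrt\lambda}\Big)$$
*queries.*

### 4.5 Pair Queries

Pair queries reveal the edges between sampled vertices directly, so collisions are unnecessary. We take $H=\emptyset$, and we estimate the products in $\Gamma$ and $\Lambda$ by sampling their inner indices.

**Theorem 2.** *In the matrix model there is an algorithm that, given only $n$ and $\epsilon$, with probability at least $1-1/n$ solves the spectrum problem using $O(\epsilon^{-12}\log^2n\cdot n^2/\lambda^2)$ queries. In the general model, the smaller of this bound and that of Theorem 1 is achievable.*

## 5 Lower Bounds

This section shows that each algorithm is optimal in its own model (Subsection 5.1), and that combining the models gives no further gain (Subsection 5.2).

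Fix integers $n,k$ with $5\le k\le n/4$. We say that an algorithm *succeeds with $q$ queries* if, on every $n$-vertex graph with $\lambda=k-1$, it has probability at least $2/3$ of solving the spectrum problem for $\epsilon=1/3$ within $q$ queries. The algorithm may therefore know $\lambda$ exactly.

### 5.1 The List and Matrix Models

**Theorem 3.** *If an algorithm succeeds with $q$ queries, then $q=\Omega(n/\sqrt k)$ in the list model and $q=\Omega(n^2/k^2)$ in the matrix model.*

The first bound already holds for estimating $\lambda_n$ alone, and the second for estimating $\lambda_2$ alone.

### 5.2 The General Model

Both families of instances behind Theorem 3 become easier when all queries are available. For the general model we use multiplicities instead. On a union of equal cliques and isolated vertices, the spectrum reveals the exact number of cliques. One can count them by sampling many random vertices, or by exploring enough of each clique to recognize it. We prove that no adaptive mixture of strategies is substantially cheaper. Formally:

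**Theorem 4.** *If an algorithm in the general model succeeds with $q$ queries, then $q=\Omega(\min\{n/\sqrt k,\ n^2/k^2\})$.*

## 6 Conclusions

For fixed $\epsilon\le1/3$, estimating every eigenvalue within $\epsilon\lambda$ costs $\tilde\Theta(n/\sqrt\lambda)$ queries with adjacency lists, $\tilde\Theta(n^2/\lambda^2)$ with the adjacency matrix, and the minimum of the two with both.

For the design of graph interfaces, this says which access matters in the worst case. Neighbour queries suffice below $\lambda=n^{2/3}$, and pair queries suffice above it. Irregular degrees cost at most logarithmic factors, since in our hard instances all non-isolated vertices have the same degree.

On the theoretical side, two questions remain. One is the optimal dependence on $\epsilon$. The other is whether the running time can match the query cost, as our algorithms finish by diagonalizing a matrix of dimension about $n/\lambda$.

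## A Appendix

### A.1 Proof of Lemma 1

We use Tropp's inequality [17, Theorem 1.6]. Let $X_k$ be independent, mean-zero $d_1\times d_2$ random matrices with $\|X_k\|\le\eta$. Suppose that $\sum\mathbb EX_kX_k^T$ and $\sum\mathbb EX_k^TX_k$ have norm at most $v$. Then
$$\Pr\Big[\Big\|\sum_kX_k\Big\|\ge r\Big]\le(d_1+d_2)\exp\Big(-\frac{r^2}{2v+2\eta r/3}\Big).$$

Replace each $N_k$ by a sum of $m$ independent Bernoulli variables of mean $\mu_k/m$. The centred summands satisfy these hypotheses. The value $r=\sqrt{2v\ell}+\eta\ell$ satisfies $r^2\ge\ell(2v+\eta r)$, so letting $m\to\infty$ proves the first claim.

For scalars, take $v=\eta s$ and use $\sqrt{2\eta s\ell}\le\beta s+\eta\ell/(2\beta)$. ∎

### A.2 Proof of Lemma 2

Put $\delta=\epsilon^2$ and $W=\operatorname{diag}(C(C^TC+\delta I)^{-1/2},\,I)$. Then $\|W\|\le1$, and
$$F_0:=W^TPW=\Gamma^{-1/2}\Lambda\Gamma^{-1/2}.$$
Let $\Pi=(WW^T)^{1/2}$. The matrices $F_0$, $P\Pi^2$ and $\Pi P\Pi$ have the same nonzero eigenvalues.

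We have $I-\Pi=\operatorname{diag}(\psi(CC^T),0)$, where
$$0\le\psi(t)=1-\sqrt{\frac t{t+\delta}}\le\frac\delta{t+\delta}.$$
By (4),
$$\|(I-\Pi)P\|^2=\|\psi(CC^T)\,UU^T\,\psi(CC^T)\|\lesssim\sup_{t\ge0}\psi(t)^2(t+\delta)\le\delta .$$
Since $P-\Pi P\Pi=(I-\Pi)P+\Pi P(I-\Pi)$, it follows that $\operatorname{dist}(F_0,P)\lesssim\epsilon$.

Next, $\Gamma\succeq\delta I$. Therefore
$$\Gamma^{-1/2}\hat\Lambda\Gamma^{-1/2}=F_0+\Delta_1,\qquad\Gamma^{-1/2}\hat\Gamma\Gamma^{-1/2}=I+\Delta_2,$$
with $\|\Delta_1\|,\|\Delta_2\|\lesssim\epsilon$. For small $\epsilon_0$ we have $\|\Delta_2\|\le1/2$, so $\hat\Gamma$ is positive definite.

The matrix $\hat\Gamma^{-1/2}\hat\Lambda\hat\Gamma^{-1/2}$ is similar to $\hat\Gamma^{-1}\hat\Lambda$, and hence to
$$(I+\Delta_2)^{-1/2}(F_0+\Delta_1)(I+\Delta_2)^{-1/2}.$$
As $\|F_0\|\le1/2$, this symmetric matrix is within $O(\epsilon)$ of $F_0$ in norm. The triangle inequality completes the proof. ∎

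### A.3 Proof of Lemma 3

Let $\Sigma=UU^T+K\epsilon^2I$ for a large constant $K$. We apply Lemma 1 with
$$\mu_v=\frac{\kappa y_v}\theta,\qquad M_v=\mu_v^{-1}\,\Sigma^{-1/2}Ue_ve_v^TU^T\Sigma^{-1/2}.$$
Each $M_v$ is positive semidefinite, and
$$\|M_v\|\le\frac{\theta\|Ue_v\|^2}{\kappa y_vK\epsilon^2}\le\eta\qquad\text{for some }\eta\lesssim\frac1{K\ell}.$$
Also $\sum\mu_vM_v\preceq I$, so $\sum\mu_vM_v^2\preceq\eta I$. For $K$ large enough, the deviation in Lemma 1 is at most $1/2$. This means
$$-\Sigma/2\preceq UDU^T-UU^T\preceq\Sigma/2,$$
and both claims follow. ∎

### A.4 Proof of Lemma 4

*Step 1.* Given $x^j$, each entry of $PZ^j/\nu$ is a Poisson sum with mean $(Px^j)_v$ and jumps at most $1/(\theta\nu)\le\ell^{-3}$. By (3) with $\beta=1/\ell$,
$$(1-2/\ell)(\mathbf 1+Px^j)\le x^{j+1}\le(1+2/\ell)(\mathbf 1+Px^j).$$
By induction, $x^j$ lies between $(1-2/\ell)^j$ and $(1+2/\ell)^j$ times $\sum_{i\le j}P^i\mathbf 1$. We have $2h/\ell\le0.06$. The omitted tail $P^{h+1}x$ has entries at most $2^{-h}\sqrt n\le1/\sqrt n$, while $x\ge\mathbf 1$. Hence $x^j\le2x$ for all $j\le h$, and $x^h\ge x/2$.

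*Step 2.* By (3) with $\beta=1/2$, every $v$ satisfies
$$|Z_v-\nu x^h_v|\le\nu x^h_v/2+4\ell,$$
and the same holds for $Z'$. The threshold defining $H$ is $\nu\sqrt\theta=\ell^3\ge8\ell$.

For $w\in H$ this gives $Z_w\asymp\nu x_w$, that is, $p_w\asymp\xi_w$. For $u\in L$ it gives $x_u\lesssim\sqrt\theta$, and then also $g_u\lesssim\sqrt\theta$. This proves claim 2. Since $\xi_w\gtrsim1$ on $H$ and $\|\xi\|^2\le4n/\theta$, we also have $|H|\lesssim n/\theta$.

*Step 3.* Condition on $Z$, which fixes $L$ and is independent of $Z'$ given $x^h$. Each entry of $Pg$ is then a Poisson sum with mean $(Px^h_L)_v$ and jumps at most $\ell^{-3}$. Thus
$$y\asymp\mathbf 1+Px_L\le x. \tag{5}$$
Given $y$, each entry of $PN$ has jumps at most $1/\theta$ and mean $(\kappa/\theta)(Py)_v\lesssim\kappa x_v/\theta$. Since $\kappa\ge\ell$ and $x\ge\mathbf 1$, inequality (3) gives
$$PN\lesssim\kappa x/\theta. \tag{6}$$
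Likewise $|S|=\|N\|_1\lesssim\kappa n/\theta$.

*Step 4.* The variable $\hat y_i-1$ has mean $(Pg)_{v_i}$ and jumps $g_u/(\ell\sqrt\theta)\lesssim1/\ell$. Hence $\hat y_i\asymp y_{v_i}$ for every source.

*Claim 1.* By (5), $\theta\|Ue_v\|^2=(P\mathbf 1_L)_v\lesssim y_v$, so Lemma 3 applies to $N$. Moreover,
$$CC^T=\sum_{i\in S}\frac{\theta}{\kappa\hat y_i}Ue_{v_i}e_{v_i}^TU^T\succeq\Omega(1)\cdot UDU^T .$$
Together these give (4).

*Claim 3.* Every source has $\sigma_ip_i=\sqrt\theta/\kappa$, so $Ep=(\sqrt\theta/\kappa)N+p_H$. By (6), claim 2 and $P\xi\le\xi$, we obtain $PEp\lesssim\xi$.

Entry $j$ of $Y^T\xi_L$ is $\sigma_j(P\xi_L)_{v_j}$. For a source, (5) bounds it by a constant times $\sigma_j\hat y_j/\sqrt\theta=p_j$. For $j\in H$ it is at most $\xi_j\lesssim p_j$.

*Particles.* Each step draws a Poisson number of particles. By (1), the means in Steps 1 and 2 add up to $O(h\nu n)=O(\ell^4n/\sqrt\theta)$. Step 3 draws $|S|$ particles. By (6), the mean in Step 4 is $\ell\sqrt\theta\,\|PN\|_1\lesssim\kappa\ell n/\sqrt\theta$. Inequality (3) turns these means into bounds that hold w.h.p. ∎

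### A.5 Proof of Lemma 5

We first prove a general fact.

**Fact.** *Let $N_k$ be independent Poisson variables with means $\mu_k$, and let $M_k\ge0$ be square matrices. Suppose that $[M_k]\le\eta\lesssim1/\ell$ and $[\sum\mu_kM_k]\lesssim1$. Then w.h.p.*
$$\Big\|\sum(N_k-\mu_k)M_k\Big\|\lesssim\sqrt{\eta\ell}\qquad\text{and}\qquad\Big[\sum N_kM_k\Big]\lesssim1 .$$

Indeed, $\|M_k\|\le\eta$ by the Schur test. By nonnegativity,
$$\sum\mu_kM_kM_k^Tp\le\eta\sum\mu_kM_kp\lesssim\eta p .$$
So the symmetric matrix $\sum\mu_kM_kM_k^T$ has norm $O(\eta)$, and the same argument applies to $\sum\mu_kM_k^TM_k$. Lemma 1 gives the first conclusion.

For each $i$, the sum $\sum_kN_k(M_kp)_i/p_i$ has mean $O(1)$ and jumps at most $\eta$, so it is $O(1)$ by (3). The same holds for the transposes, which gives the second conclusion.

Now write $X^T\hat M=\sum_{u,j}N_{uj}M^{(u,j)}$, where
$$N_{uj}\sim\operatorname{Poi}(Rp_jM_{uj}),\qquad M^{(u,j)}=\frac{X_u^Te_j^T}{Rp_j}.$$
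Using $(Xp)_u\lesssim1$ and $1/p_i\le\kappa p_i$, we get
$$(M^{(u,j)}p)_i=\frac{X_{ui}}R\le\frac{(Xp)_u}{Rp_i}\lesssim\frac\kappa Rp_i,\qquad (M^{(u,j)})^Tp=\frac{(Xp)_u}{Rp_j}e_j\lesssim\frac\kappa Rp .$$
The mean of the sum is $X^TM$. The Fact therefore applies with $\eta\lesssim\kappa/R=\epsilon^6/\ell$. ∎

### A.6 Proof of Theorem 1

We first analyse ListSpectrum for a given scale, conditioning on the conclusions of Lemma 4.

*Weighted bounds.* We have $Yp\lesssim\xi_L$, $Q\xi_L\le\xi_L\lesssim\mathbf 1$ and $Y^T\xi_L\lesssim p$. Hence
$$\|Yp\|_\infty,\quad\|QYp\|_\infty,\quad[Y^TY],\quad[Y^TQY]\ \lesssim\ 1. \tag{7}$$

For $a\in\{0,1\}$, the vector $RY_ap$ has law $\operatorname{Poi}(RYp)$. So (3) gives $\|Y_ap\|_\infty\lesssim1$. For every $v\in V$, entry $v$ of $PY_ap$ has mean $(PYp)_v\lesssim\xi_v$ and jumps at most $1/(R\theta)$. Since $\ell/(R\theta)\le1/\sqrt\theta\le\xi_v$, we obtain
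$$PY_ap\lesssim\xi,\qquad\text{and in particular}\qquad\|QY_ap\|_\infty\lesssim1. \tag{8}$$

*Accuracy.* Write $\approx$ for a difference of norm $O(\epsilon^3)$. We apply Lemma 5 five times, in each case conditioning on the roundings drawn earlier.

| | $X$ | $M$ | $\hat M$ | Conclusion |
|---|---|---|---|---|
| (a) | $Y$ | $Y$ | $Y_0$ | $Y_0^TY\approx Y^TY$ |
| (b) | $QY$ | $Y$ | $Y_0$ | $Y_0^TQY\approx Y^TQY$ |
| (c) | $Y_0$ | $Y$ | $Y_1$ | $Y_0^TY_1\approx Y_0^TY$ |
| (d) | $QY_0$ | $Y$ | $Y_1$ | $Y_0^TQY_1\approx Y_0^TQY$ |
| (e) | $Y_0$ | $QY_1$ | $Y_2$ | $Y_0^TY_2\approx Y_0^TQY_1$ |

The bound on $\|Xp\|_\infty$ was verified above in every case. The bound on $[X^TM]$ comes from (7) in cases (a) and (b). In cases (c), (d) and (e), it is the second conclusion of Lemma 5 in cases (a), (b) and (d) respectively. Thus $Y_0^TY_1\approx Y^TY$ and $Y_0^TY_2\approx Y^TQY$. Taking symmetric parts does not increase these errors.

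The matrix $\hat T_<$ is a Poisson sum of the matrices $e_we_j^T/(Rp_j)$ with $w$ preceding $j$. Since $1\le p_w\le p_j$, each of them has $[\,\cdot\,]\le1/R$. Also $[T_<]\le[T]\lesssim1$, because $p_H\asymp\xi_H$ and $P\xi\le\xi$. The Fact in A.5 gives $\hat T_<\approx T_<$.

The matrices $C^TC$ and $C^TB$ are blocks of $Y^TY$, and $C^TQC$ is a block of $Y^TQY$. So Lemma 2 applies, and every estimate has error $O(\epsilon\theta)$. Dividing $\epsilon$ by a constant makes the error at most $\epsilon\theta$.

*Cost.* Each of $Y_0$, $Y_1$ and $\hat T_<$ draws a Poisson number of particles, including discarded ones, with mean at most $R\|PEp\|_1$. For $Y_2$ the mean is $R\|PY_1p\|_1$. By Lemma 4, (8) and (1), all these means are $O(Rn/\sqrt\theta)$. Together with Select, the cost is w.h.p.
$$O\big((\ell^4+\ell^2\epsilon^{-8})\,n/\sqrt\theta\big).$$

*Finding the scale.* Start with $\theta=2n$, and run the algorithm with error at most $\theta/64$.

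- If $\hat\lambda_1\le\theta/8$, then $\lambda\le\theta/4$. So $\theta/2$ is also a scale, and we repeat with it.
- Otherwise $\lambda\ge7\theta/64>\theta/10$. We run the algorithm once more, with error at most $\epsilon\theta/10\le\epsilon\lambda$, and return its output.

There are $O(\log n)$ runs. Their cost bounds increase geometrically, and every scale used is at least $2\lambda$. This gives the stated cost and success probability. ∎

### A.7 Proof of Theorem 2

Fix a scale $\theta$. In this proof $\kappa=\ell/\epsilon^6$, $H=\emptyset$ and $z=\mathbf 1+P\mathbf 1$. By (1), $\|z\|_1\le2n$.

*The algorithm.* We implement $\operatorname{Spread}(f)$ by drawing, for each $v$, a $\operatorname{Poi}(f_vn/\theta)$ number of uniform vertices and keeping those adjacent to $v$. This takes $\operatorname{Poi}(\|f\|_1n/\theta)$ pair queries.

Draw $Z\sim\operatorname{Poi}((\ell/\theta)\mathbf 1)$ and let $y=\mathbf 1+(\theta/\ell)PZ$. The jumps are at most $1/\ell$, so w.h.p. $y\asymp z$. Also $\|Z\|_1\lesssim\ell n/\theta$, and any entry of $y$ can be computed exactly with $\|Z\|_1$ pair queries.

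Draw three independent samples from $\operatorname{Poi}(\kappa y/\theta)$, and let $D_1,D_2,D_3$ be the corresponding diagonal matrices of Lemma 3. W.h.p. each sample has $O(\kappa n/\theta)$ particles and costs $O(\kappa n^2/\theta^2)$ queries. Compute $y$ at the sampled vertices, and query all pairs of sampled vertices. The total cost is $O(\kappa^2n^2/\theta^2)$.

Let $C$ consist of the columns of $PD_1^{1/2}$ at the vertices of the first sample. The queried entries determine
$$C^TD_2C\qquad\text{and}\qquad C^TD_2PD_3C .$$
Let $\hat\Gamma$ be the first matrix plus $\epsilon^2I$, and let $\hat\Lambda$ be the symmetric part of the second. Return the output of Step 5 of ListSpectrum.

*Sampled products.* Call a matrix $X$ with rows indexed by $V$ *flat* if $\|X\|\lesssim1$ and $\|X_u\|^2\lesssim z_u/\theta$ for all $u$. If $X,X'$ are flat and $D$ is an independent sample as above, then w.h.p.
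$$\|X^TDX'-X^TX'\|\lesssim\sqrt{\ell/\kappa}=\epsilon^3. \tag{9}$$
To see this, take $\mu_u=\kappa y_u/\theta$ and $M_u=X_u^TX'_u/\mu_u$ in Lemma 1. Then $\|M_u\|\lesssim1/\kappa$, and
$$\sum_u\mu_uM_uM_u^T=\sum_u\frac{\|X'_u\|^2}{\mu_u}X_u^TX_u\preceq O(1/\kappa)\,X^TX .$$
The other variance is bounded in the same way.

*Accuracy.* Since $\|P_u\|^2=d_u/\theta^2\le z_u/\theta$, the matrix $P$ is flat and Lemma 3 applies. It gives (4) and $\|C\|\lesssim1$. The variable $\|C_u\|^2$ is a Poisson sum with mean $d_u/\theta^2$ and jumps at most $1/(\kappa\theta)$. So $C$ is flat by (3). The matrix $PC$ is flat because $\|P_uC\|\le\|P_u\|\,\|C\|$.

We claim that $PD_2C$ is flat as well. Applying (9) to $P$ and $C$ bounds its norm. For each $u$, the column $a_u=\sqrt{\theta/z_u}\,Pe_u$ is flat, since it has norm at most $1$ and its squared entries are at most $1/\theta$. Applying (9) to $a_u$ and $C$ gives $\|a_u^TD_2C\|\lesssim1$. This is the required bound on row $u$.

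Three more applications of (9) now give
$$C^TD_2C\approx C^TC,\qquad (PD_2C)^TD_3C\approx C^TD_2(PC)\approx C^TPC .$$
By Lemma 2 the error is $O(\epsilon\theta)$. The scale is found as in A.6.

In the general model, we run at each scale the algorithm with the smaller cost bound. The smaller bound still increases geometrically as $\theta$ is halved, so the last runs dominate the total. ∎

### A.8 Proof of Theorem 3

Here and in A.9 we construct two input distributions whose valid outputs are disjoint. A successful algorithm, stopped after $q$ queries, distinguishes them with advantage at least $1/3$. By averaging, so does some deterministic algorithm. Its two transcript distributions then have total variation distance at least $1/3$.

We assume that no query is repeated. Adjacency lists are ordered independently and uniformly at random. Put $t=\lfloor n/(2k)\rfloor\ge2$.

*List model.* Fix $t$ disjoint blocks of $2k$ vertices, and leave the other vertices isolated. A block of type 0 is a union of two $k$-cliques. A block of type 1 is $K_{k,k}$ minus a perfect matching. Each block is labelled independently and uniformly at random.

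Both types are $(k-1)$-regular, so $\lambda=k-1$. If all blocks have type 0, then $\lambda_n=-1$. If one has type 1, then $\lambda_n=-(k-1)$. The difference exceeds $2(k-1)/3$ because $k\ge5$.

Consider a strategy that makes at most $m=\lfloor\sqrt k/10\rfloor$ queries to one block. Call a vertex *touched* once it has appeared in a query or an answer. A neighbour query at $v$ returns a uniform choice among at least $k-m$ neighbours not yet returned for $v$. So it returns a touched vertex with probability at most $2m/(k-m)$. Otherwise, by symmetry, its answer is uniform among the untouched vertices of the block.

For either type, the transcript is therefore within distance $2m^2/(k-m)$ of that of an oracle that always returns a uniform untouched vertex. The two types are within distance $4m^2/(k-m)\le1/20$ of each other.

When all blocks have type 0, some block receives at most $q/t$ queries in expectation. It receives more than $m$ queries with probability at most $10q/(t\sqrt k)$. Change that block to type 1, and couple the two executions up to the $(m+1)$-th query to it. The full transcripts are within distance $1/20+10q/(t\sqrt k)$. Hence $q=\Omega(t\sqrt k)=\Omega(n/\sqrt k)$.

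*Matrix model.* The first input is one fixed $k$-clique plus isolated vertices. The second has another clique, on a uniformly random $k$-subset of the remaining vertices. The values of $\lambda_2$ are $0$ and $k-1$. Each pair queried on the first input lies in the random clique with probability at most $k^2/(n-k)^2$. Hence $q\ge(n-k)^2/(3k^2)$. ∎

### A.9 Proof of Theorem 4

For $a\in\{t,t+1\}$, let $G_a$ consist of $a$ disjoint $k$-cliques and $n-ak$ isolated vertices, labelled uniformly at random. Then $\lambda_{t+1}(G_t)=0$ and $\lambda_{t+1}(G_{t+1})=k-1$.

Consider a deterministic algorithm with
$$q\le c\min\{t^2,\ t\sqrt k\}$$
for a small constant $c$. We show that its transcript distributions are at distance $O(c^{1/4})$, which proves the theorem.

*Transcripts.* Call a vertex a *root* if it is first touched by being named in a query. We tell the algorithm, one root at a time, whether that root is isolated. This makes degree queries redundant.

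A transcript $\tau$ touches $r$ isolated vertices and $s$ clique vertices, with $r+s\le2q$. The revealed edges partition the $s$ clique vertices into $g$ connected *groups*. Every group contains a root, so $g\le b$, where $b$ is the number of roots in cliques. Negative pair answers between clique vertices give at most $q$ *conflicts*, which are pairs of groups known to lie in different cliques.

Write $(k)_j=k(k-1)\cdots(k-j+1)$, which is zero for $j>k$. For a colouring $\chi$ of the groups, the *load* of a colour is the number of vertices in its groups. Set $w(\chi)=0$ if some conflict is monochromatic. Otherwise let $w(\chi)$ be the product of $(k)_{\text{load}}$ over all colours. Let $W_a$ be the average of $w$ over all colourings with $a$ colours.

Counting the placements of the touched vertices gives
$$\Pr\nolimits_a[\tau]=\omega(\tau)\,\frac{(n-ak)_r\;a^g\,W_a}{(n)_{r+s}} . \tag{10}$$
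Here $\omega(\tau)=\prod_v1/(k-1)_{j_v}$, where $j_v$ is the number of neighbour queries at the clique vertex $v$. It is the probability of the observed list entries given a consistent labelling, and it does not depend on $a$. We compare the other factors separately.

*The factor $W_a$.* We claim that $W_t\ge(1-7\sqrt c)W_{t+1}$ for every transcript. Assume $W_{t+1}>0$.

Given a colouring $\chi$ with $t+1$ colours, obtain $\chi'$ by moving each group of colour $t+1$ to an independent uniform colour in $\{1,\dots,t\}$. If $\chi$ is uniform, so is $\chi'$. Therefore
$$W_t\ge W_{t+1}\,\mathbb E^*\big[w(\chi')/w(\chi)\big],$$
where under $\mathbb E^*$ the colouring $\chi$ has probability proportional to $w(\chi)$. This law is invariant under permutations of the colours, so each group is moved with probability $1/(t+1)$.

Let $m$ be the number of moved vertices. Its mean is at most $s/t\le2c\sqrt k$, so $m>\sqrt{ck}$ with probability at most $2\sqrt c$.

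A conflict becomes monochromatic only if one of its groups is moved and lands on the colour of the other. The probability that this happens to any conflict is at most $2q/t^2\le2c$.

Move the $m$ vertices one at a time, and let $h_v$ be the load of the new colour of $v$ just before $v$ arrives. If no conflict becomes monochromatic, then
$$\frac{w(\chi')}{w(\chi)}=\frac{\prod_v\max\{k-h_v,0\}}{(k)_m}\ge1-\sum_v\frac{h_v}k .$$
Given $\chi$, each $h_v$ has mean at most $m+s/t$. When $m\le\sqrt{ck}$, the sum therefore has conditional mean at most $m(m+s/t)/k\le3c$.

The ratio $w(\chi')/w(\chi)$ is always nonnegative. So its mean is at least $1-2\sqrt c-2c-3c$, which proves the claim.

*The remaining factor.* Let
$$\rho=\frac{(n-tk)_r\;t^g}{(n-(t+1)k)_r\;(t+1)^g}.$$
Since $n-tk<k(t+2)$, each of the $r$ ratios in the falling factorials is at least $e^{1/(t+2)}$. Also $t/(t+1)\ge e^{-1/t}$. Using $g\le b$ and $r\le2q$,
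$$\ln\rho\ge\frac r{t+2}-\frac bt\ge-\frac{b-r}t-4c .$$

In $G_{t+1}$, the untouched vertices are exchangeable given the history. A new root therefore lies in a clique with probability at most
$$\frac{(t+1)k}{n-2q}\le\frac12+O\Big(\frac1t+\frac qn\Big).$$
Every touched isolated vertex is a root. So $b-r$ is a sum of at most $2q$ steps equal to $\pm1$, one for each root. Their conditional means add up to at most $O(q/t+q^2/n)=O(ct)$.

The martingale part of this sum has variance at most $2q\le2ct^2$. By Chebyshev's inequality, it exceeds $c^{1/4}t$ with probability at most $2\sqrt c$. Hence $\rho\ge1-O(c^{1/4})$ with probability at least $1-2\sqrt c$ under $G_{t+1}$.

*Conclusion.* By (10), we have $\Pr_t[\tau]\ge(1-O(c^{1/4}))\Pr_{t+1}[\tau]$ on a set of transcripts whose probability under $G_{t+1}$ is at least $1-2\sqrt c$. The total variation distance is thus $O(c^{1/4})$, which is less than $1/3$ for small $c$. ∎
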